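\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\Qed}{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}
\title{A Littlewood-Richardson rule\\ near the faces of the Horn cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
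\maketitle

\section{Introduction}

Let $\la,\mu,\nu$ be partitions with at most $n$ parts and $|\nu|=|\la|+|\mu|$.
The Littlewood-Richardson coefficients are the structure constants for Schur
polynomials,
$$
s_\la\,s_\mu=\sum_\nu c_{\la\mu}^\nu\,s_\nu .
$$
The classical rule computes them by counting tableaux, and Molev and
Sagan~\cite{ms} extended it to factorial Schur functions. Such rules treat one
triple at a time. They say little about how the answer varies with the triple.

The set of triples with $c_{\la\mu}^\nu\ne0$ was determined by Klyachko, Knutson,
Tao and Woodward~\cite{kl,kt,ktw}. For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$ put
$\tau(I)=(i_r-r,\dots,i_1-1)$. Then $c_{\la\mu}^\nu\ne0$ exactly when the
{\it slack}
\begin{equation}\label{slack}
\sigma=\sum_{i\in I}\la_i+\sum_{j\in J}\mu_j-\sum_{k\in K}\nu_k
\end{equation}
is nonnegative for all $0<r<n$ and all $r$-subsets with
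$c_{\tau(I)\tau(J)}^{\tau(K)}=1$. These inequalities define the {\it Horn cone}.

When $\sigma=0$ the coefficient is a product of one coefficient for $GL(r)$ and one
for $GL(n-r)$. This is a theorem of King, Tollu and Toumazet~\cite{ktt} and of
Derksen and Weyman~\cite{dw}. Roth~\cite{ro} extended it to all semisimple groups.
The purpose of this paper is to find out what takes the place of the factorization
when $\sigma>0$.

To state the answer, transfer $\sigma$ boxes from row $i$ of $\la$ to row $j$ for each
pair $j<i$ with $i\in I$ and $j\notin I$. Let $\la'$ consist of the resulting rows
indexed by $I$, and $\la''$ of the others. Both sequences are weakly decreasing, although
$\la'$ may have negative entries. Define $\mu',\mu''$ from $J$ and $\nu',\nu''$ from $K$ in
the same way. We will show that
\begin{equation}\label{intro}
c_{\la\mu}^\nu\ \le\ \sum_{|\kappa|=\sigma}
\langle s_{\la'}s_{\mu'},\,s_{\nu'}s_\kappa\rangle_r\,
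\langle s_{\la''}s_{\mu''}s_\kappa,\,s_{\nu''}\rangle_{n-r},
\end{equation}
where $\kappa$ runs over partitions and $\langle\ ,\ \rangle_r$ is the scalar product of
characters of $GL(r)$. Moreover, equality holds as soon as certain specified differences
of adjacent rows are at least $\sigma$.

This is a special case of Theorem~\ref{main}, which applies to every connected
reductive group, any number of tensor factors, and every regular face of the
corresponding cone. It says that the directions transverse to the face contribute
the symmetric algebra of a nilradical, and that this contribution depends on the face
only through its parabolic subgroup. For the smallest regular faces we obtain
Kostant's partition function, together with a necessary and sufficient condition for
equality. In Section~\ref{app} we deduce the asymptotics of $c_{\la\mu}^\nu$ along
arbitrary sequences whose row differences tend to infinity, however near they stay to the
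boundary of the cone.

The incidence variety and the determinant $\theta$ used in the proof come from the work
of Belkale, Kumar, Ressayre and Roth~\cite{bk,bkr,re,ro}. Its boundary divisors were
used by Belkale and Kiers~\cite{bki} to construct extremal rays. That multiplicities near a
wall should involve the symmetric algebra of a normal bundle is a general principle in
the work of Paradan~\cite{pa}; see also~\cite{bv} for partition functions. What is added
here is an explicit trivialization of the normal directions away from $\theta=0$
(Proposition~\ref{slice}), and the resulting formula with its effective range of
validity. This is a reduction theorem, and it does not give an exact positive formula
outside that range. Its limitations are spelled out in the closing remarks.

\section{Preliminaries}

Let $G$ be a connected complex reductive group with maximal torus $T$, Borel subgroup
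$B\supset T$ and Weyl group $W$. Fix $s\ge3$. For dominant weights
$\la=(\la_1,\dots,\la_s)$ let
$$
m(\la)=\dim\bigl[V(\la_1)\ot\cdots\ot V(\la_s)\bigr]^G .
$$
In this section and the next, subscripts on $\la$ number the tensor factors.

Let $P=LU$ be a parabolic subgroup containing $B$, with Levi factor $L\supset T$ and
unipotent radical $U$. Write $B_L=B\cap L$, let $Z$ be the identity component of the center
of $L$, and let $V_L(\cdot)$ denote the irreducible $L$-modules. The set of roots of
$\fu={\rm Lie}\,U$ is $R(\fu)$. We fix a cocharacter $\zeta$ of $Z$ which is positive on
$R(\fu)$.

Let $W^P$ be the set of minimal representatives of $W/W_L$. We use the same letter for
an element of $W$ and a fixed lift of it to $G$. For $w\in W^P$ put
$$
\fu_w=\fu\cap\Ad(w^{-1})\fb ,
$$
and let $\chi_w$ be the sum of the roots of $\fu_w$. Then
$P\cap w^{-1}Bw=B_L\exp(\fu_w)$. The subalgebra $\fu_w$ is $B_L$-stable, so $\chi_w$ is
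dominant for $L$. The weight $\chi=\chi_e$ is the character of $L$ on $\det\fu$. The
Schubert variety $X_w=\ol{BwP}/P$ has codimension $\dim\fu_w$.

Call $(w_1,\dots,w_s)\in(W^P)^s$ a {\it Belkale-Kumar tuple} if
$[X_{w_1}]\cdots[X_{w_s}]$ is the class of a point and
\begin{equation}\label{direct}
\fu=\Ad(l_1)\fu_{w_1}\oplus\cdots\oplus\Ad(l_s)\fu_{w_s}
\end{equation}
for some $l=(l_1,\dots,l_s)\in L^s$. The second requirement is Levi-movability in the
sense of~\cite{bk}. It is automatic when $G/P$ is a Grassmannian. We fix such a tuple
from now on.

Let $\theta(l)$ be the determinant, in fixed bases, of the map
$$
\fu_{w_1}\oplus\cdots\oplus\fu_{w_s}\to\fu,\qquad (x_i)\mapsto\sum_i\Ad(l_i)x_i .
$$
Thus~(\ref{direct}) holds precisely on $D=\{l\in L^s:\theta(l)\ne0\}$. For $h\in L$ and
$b_i\in B_L$ we have
\begin{equation}\label{theta}
\theta(hl_1b_1,\dots,hl_sb_s)=\chi(h)\prod_i\chi_{w_i}(b_i)\ \theta(l).
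\end{equation}
In particular, $\chi$ and $\sum_i\chi_{w_i}$ agree on $Z$.

The {\it slack} of $\la$ is the character
$$
\eta=-\sum_i w_i^{-1}\la_i\Big|_Z ,
$$
and the {\it face} of the tuple is defined by the equation $\eta=0$. Write $\bar\be$ for the
restriction to $Z$ of $\be\in R(\fu)$, and $Q$ for the monoid generated by these
restrictions. Let $d(\eta)$ be the greatest number of terms in an expression of $\eta$ as a
sum of elements $\bar\be$, with $d(\eta)=0$ if $\eta\notin Q$.

We shall need the following standard fact.

\begin{lem}\label{graded}
Let $X$ and $X'$ be smooth affine varieties with $\C^*$-actions whose coordinate rings
are nonnegatively graded with $\C$ in degree zero. An equivariant morphism $X\to X'$
whose differential at the fixed point is bijective is an isomorphism.
\end{lem}

\Proof The map $\C[X']\to\C[X]$ is onto by the graded Nakayama lemma. Both rings are
domains of the same dimension, so it is also injective.\Qed

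\section{Multiplicities near a face}

Let $S_\eta$ be the subspace of the symmetric algebra $\Sym(\fu^{\oplus(s-2)})$ on which
$Z$ acts by $\eta$. It is a finite-dimensional $L$-module. For an integer $N\ge0$ set
$$
M_N(\la)=\dim\Bigl[\,\bigotimes_{i=1}^sV_L(w_i^{-1}\la_i+N\chi_{w_i})
\ot\C_{-N\chi}\ot S_\eta\Bigr]^L .
$$

A {\it corner} of $w\in W^P$ is a root $\be\in R(\fu)$ such that $ws_\be\in W^P$ and
$\ell(ws_\be)=\ell(w)-1$. If $\be$ is a corner of $w_i$, then $\gamma=-w_i\be$ is a positive
root, and we call
$$
g_i(\be)=\langle\la_i,\gamma^\vee\rangle
$$
the {\it gap} of $\la_i$ at $\be$. The {\it gap condition} is
\begin{equation}\label{gap}
\eta-(g_i(\be)+1)\bar\be\notin Q\qquad\mbox{for all $i$ and all corners $\be$ of $w_i$.}
\end{equation}
It certainly holds if all these gaps are at least $d(\eta)$.

\begin{thm}\label{main}
Let $(w_1,\dots,w_s)$ be a Belkale-Kumar tuple, and let $\la$ be dominant with slack $\eta$.
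\begin{enumerate}
\item[\rm(a)] For every $N\ge d(\eta)$ we have $m(\la)\le M_N(\la)$.
\item[\rm(b)] If the gap condition holds, then $m(\la)=M_N(\la)$ for every $N\ge d(\eta)$.
\item[\rm(c)] Suppose in addition that $\la_1+w_1\xi$ is dominant for every $T$-weight $\xi$
of $S_\eta$. Then
$$
m(\la)=M_0(\la)=\sum_\xi m(\la_1+w_1\xi,\la_2,\dots,\la_s),
$$
where the weights $\xi$ are counted with multiplicity. Every tuple on the right has
slack zero.
\end{enumerate}
\end{thm}

Several known results are contained in this statement.
\begin{enumerate}
\item If $\eta\notin Q$, then $S_\eta=0$ and so $m(\la)=0$. This gives the necessity of the
Horn inequalities and of their generalization in~\cite{bk}.
\item If $\eta=0$, then $d(\eta)=0$ and~(\ref{gap}) is automatic. Part~(b) with $N=0$ is then
the reduction rule of~\cite{dw,ktt,ro}.
\item If $P=B$ and $s=3$, then $M_N(\la)$ is the value at $\eta$ of Kostant's partition
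function. For $\eta=0$ we get the components of multiplicity one studied by Dimitrov and
Roth~\cite{dr}.
\item If moreover the triple is $(e,w_0,w_0)$, with $w_0$ the longest element, we get the
classical bound for the multiplicity of $V(\la_2+\la_3-\eta')$ in $V(\la_2)\ot V(\la_3)$ by
the partition function of $\eta'$; see~\cite{prv}.
\end{enumerate}

The theorem will follow from four propositions. The first two describe the invariants
for arbitrary weights, and the last two compute the space that contains them.

Let $O_i=Pw_i^{-1}B/B$ and $O=O_1\times\cdots\times O_s$. Its closure $\ol O$ in $(G/B)^s$
is a product of translated Schubert varieties, and hence is normal. Write $p_i\in P$ as
$p_i=u_il_i$ with $u_i\in U$ and $l_i\in L$. Sending $(p_iw_i^{-1}B)$ to $(l_iB_L)$ defines a
fibration
$$
O\to Y=(L/B_L)^s .
$$
Let $Y^\circ\subset Y$ be the image of $D$, and let $O^\circ\subset O$ be its inverse image.
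The divisors of $\ol O$ outside $O$ are indexed by the pairs $(i,\be)$ with $\be$ a corner of
$w_i$. The divisor $E_{i,\be}$ is the closure of the product obtained on replacing $w_i$ by
$w_is_\be$. Consider the proper map
$$
\pi:G\times_P\ol O\to(G/B)^s,\qquad [g,o]\mapsto go .
$$

\begin{prop}\label{open}
The map $\pi$ embeds $G\times_PO^\circ$ as a dense open subset $\Omega$. Over the generic
point of any prime divisor outside $\Omega$ it is an isomorphism, and the corresponding
divisor upstairs is one of the $G\times_PE_{i,\be}$.
\end{prop}

\Proof The fiber of $\pi$ over $(g_iB)$ is $\bigcap_ig_iX_{w_i}$. For general $g_i$ this is one
point by Kleiman's transversality theorem, so $\pi$ is birational.

Let $o=(p_iw_i^{-1}B)\in O$. The differential of $\pi$ at $[e,o]$ is onto if and only if
$$
\fg/\fp\to\bigoplus_i\fg\big/\bigl(\fp+\Ad(p_iw_i^{-1})\fb\bigr)
$$
is onto. With respect to an invariant form on $\fg$, the transpose of this map is the sum
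map $\bigoplus_i\Ad(p_i)\fu_{w_i}\to\fu$. The subspaces $\Ad(l_i)\fu_{w_i}$ are graded by
$\zeta$, while $\Ad(u_i)-1$ raises degree. So the determinant of
$(x_i)\mapsto\sum_i\Ad(p_i)x_i$ equals $\theta(l)$. Therefore $G\times_PO^\circ$ is exactly the
part of $G\times_PO$ on which $\pi$ is \'etale. The first assertion now follows from
Zariski's main theorem.

A proper birational map onto a normal variety is an isomorphism outside codimension
two in the target. So a prime divisor outside $\Omega$ corresponds to a divisor upstairs
along which $\pi$ is generically \'etale. Its generic point is not in $G\times_PO^\circ$,
and so by the previous paragraph it is not in $G\times_PO$.\Qed

Let $\cI$ be the space of regular functions $f$ on $G^s$ with
$$
f(gg_1b_1,\dots,gg_sb_s)=\prod_i\la_i(b_i)\ f(g_1,\dots,g_s),\qquad g\in G,\ b_i\in B .
$$
These are the invariant sections of a line bundle on $(G/B)^s$, and $\dim\cI=m(\la)$ by the
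Borel-Weil theorem. Let $\cJ$ be the space of $P$-invariant sections of the same bundle over
$O^\circ$. We regard them as functions $\varphi(p_1,\dots,p_s)$, defined when $l\in D$, in such a
way that restriction $\cI\to\cJ$ is given by
$$
\varphi(p_1,\dots,p_s)=f(p_1w_1^{-1},\dots,p_sw_s^{-1}).
$$
For $a\in Z$ and $\varphi\in\cJ$, invariance on the left and equivariance on the right give
\begin{equation}\label{hom}
\varphi(au_1a^{-1}l_1,\dots,au_sa^{-1}l_s)=\eta(a)\,\varphi(u_1l_1,\dots,u_sl_s).
\end{equation}

Let $x_\be(t)$ be the root subgroup of a corner $\be$ of $w_i$. Multiplying $p_i$ by
$x_\be(t)$ does not change $l_i$. Hence
$$
\varphi_{i,\be}(t)=\varphi(p_1,\dots,p_ix_\be(t),\dots,p_s)
$$
is a polynomial in $t$, whose coefficients are functions of $p_1,\dots,p_s$.

\begin{prop}\label{ext}
Restriction identifies $\cI$ with the subspace of those $\varphi\in\cJ$ for which
$$
\deg_t\varphi_{i,\be}\le g_i(\be)
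$$
for all $i$ and all corners $\be$ of $w_i$. Under the gap condition this subspace is all
of $\cJ$.
\end{prop}

\Proof Restriction is injective because $\Omega$ is dense. A nonzero $\varphi\in\cJ$ can be viewed as a
rational section on $\ol O$, that is, as a $B^s$-equivariant rational function $f$ on the
inverse image of $\ol O$ in $G^s$.

Fix $i$ and $\be$, and put $\gamma=-w_i\be$ and $g=g_i(\be)$. After rescaling $t$ we have
$x_\be(t)w_i^{-1}=w_i^{-1}x_{-\gamma}(t)$. Apply the identity
$$
\begin{pmatrix}1&0\\t&1\end{pmatrix}=
\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\begin{pmatrix}t&1\\0&t^{-1}\end{pmatrix}
$$
in the copy of $SL(2)$ belonging to $\gamma$. With $v=t^{-1}$ it yields
\begin{equation}\label{pole}
f\bigl(p_1w_1^{-1},\dots,\ p_iw_i^{-1}x_\gamma(v)s_\gamma,\ \dots,p_sw_s^{-1}\bigr)
=v^g\,\varphi_{i,\be}(v^{-1}).
\end{equation}
If $\varphi$ comes from $\cI$, the left side is regular at $v=0$, and the degree bound follows.

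Conversely, assume the degree bounds. Suppose that the section had a pole along
$E_{i,\be}$. Since $\ol O$ is normal, its reciprocal would be regular and equal to zero on a
dense open subset of $E_{i,\be}$. Now $s_\gamma w_i=w_is_\be$, so at $v=0$ the arguments
in~(\ref{pole}) sweep out a dense subset of $E_{i,\be}$. The left side of~(\ref{pole}) would
therefore have a pole along $v=0$, whereas the right side has none. Thus there is no pole
along any $E_{i,\be}$.

By Proposition~\ref{open}, $\varphi$ determines a $G$-invariant section on $\Omega$ which has no
pole along any divisor of $(G/B)^s$. This section is regular everywhere, and so belongs
to $\cI$.

For the last assertion, fix $l\in D$. By~(\ref{hom}), the coefficient of $t^k$ in
$\varphi_{i,\be}$ is a polynomial on $U^s$ which is homogeneous of weight $\eta-k\bar\be$ under
conjugation by $Z$. It vanishes unless $\eta-k\bar\be\in Q$. Condition~(\ref{gap}) rules this
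out for every $k>g_i(\be)$.\Qed

We turn to the computation of $\cJ$. For $l\in D$ and $x\in\fu$, let $x_j(l)$ be the $j$th
component of $x$ in the decomposition~(\ref{direct}). Subscripts are read modulo $s$. Given
$z=(z^1,\dots,z^{s-2})\in\fu^{\oplus(s-2)}$, define
$$
\psi_i(l,z)=\sum_{k=1}^{s-2}z^k_{i-k}(l)\in\fu,\qquad 1\le i\le s .
$$
For instance, if $s=3$ then $(\psi_1,\psi_2,\psi_3)=(z_3,z_1,z_2)$. These vectors depend only on
$z$ and the image of $l$ in $Y^\circ$. By Cramer's rule, $\theta(l)\psi_i(l,z)$ is regular on
$L^s\times\fu^{\oplus(s-2)}$.

\begin{prop}\label{slice}
The map
$$
\Psi:U\times Y^\circ\times\fu^{\oplus(s-2)}\to O^\circ,\qquad
(u,(l_iB_L),z)\mapsto\bigl(u\exp(\psi_i(l,z))\,l_iw_i^{-1}B\bigr)_i ,
$$
is an isomorphism. It is $P$-equivariant, where $U$ acts on the first factor by left
translation and $h\in L$ acts by $(u,y,z)\mapsto(huh^{-1},hy,\Ad(h)z)$.
\end{prop}

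\Proof Equivariance follows from $\psi_i(hl,\Ad(h)z)=\Ad(h)\psi_i(l,z)$. Both varieties are
smooth, so it is enough to prove that $\Psi$ is bijective over each point of $Y^\circ$.

Fix $l\in D$, and put $\fu_i=\Ad(l_i)\fu_{w_i}$ and $U_i=\exp\fu_i$. The map on fibers is
$$
U\times\fu^{\oplus(s-2)}\to\prod_iU/U_i .
$$
It is equivariant for conjugation by $\zeta$, which grades both coordinate rings
positively. Its differential at the fixed point is
$$
(x,z)\mapsto\bigl(x+\psi_i(l,z)\ \bmod\ \fu_i\bigr)_i .
$$
Identify $\fu/\fu_i$ with $\bigoplus_{j\ne i}\fu_j$, and fix $j$. The $\fu_j$-component of the
$i$th entry is $x_j$ when $i=j-1$, and is $x_j+z_j^k$ when $i=j+k$ with $1\le k\le s-2$. These
values of $i$ exhaust the indices different from $j$. So the differential is bijective, and
Lemma~\ref{graded} applies.\Qed

Let $\cK$ be the space of regular functions $F$ on $D\times\fu^{\oplus(s-2)}$ with
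$$
F(hl_1b_1,\dots,hl_sb_s,\Ad(h)z)=\prod_i(w_i^{-1}\la_i)(b_i)\ F(l,z),
\qquad h\in L,\ b_i\in B_L .
$$
By Proposition~\ref{slice}, the formula
\begin{equation}\label{F}
F(l,z)=\varphi\bigl(\exp(\psi_1(l,z))\,l_1,\dots,\exp(\psi_s(l,z))\,l_s\bigr)
\end{equation}
gives an isomorphism $\cJ\cong\cK$. Let $\cK_N$ consist of those $F\in\cK$ for which
$\theta^NF$ is regular on all of $L^s\times\fu^{\oplus(s-2)}$. Then
$\cK_0\subseteq\cK_1\subseteq\cdots\subseteq\cK$.

\begin{prop}\label{dim}
We have $\dim\cK_N=M_N(\la)$. The image of $\cI$ in $\cK$ is contained in $\cK_{d(\eta)}$.
\end{prop}

\Proof By~(\ref{theta}) and the Borel-Weil theorem for $L$, multiplication by $\theta^N$
identifies $\cK_N$ with the space of $L$-homomorphisms
$$
\bigotimes_iV_L(w_i^{-1}\la_i+N\chi_{w_i})\ot\Sym(\fu^{\oplus(s-2)})\to\C_{N\chi}.
$$
Since $\chi=\sum_i\chi_{w_i}$ on $Z$, only the summand $S_\eta$ of the symmetric algebra
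contributes. This proves the first claim.

Now let $f\in\cI$. The function $f\bigl((\exp(x_i)l_iw_i^{-1})_i\bigr)$ is a polynomial in
$(x_1,\dots,x_s)\in\fu^{\oplus s}$ with coefficients regular on $L^s$. It has weight $\eta$
by~(\ref{hom}), so its total degree is at most $d(\eta)$. Substituting $x_i=\psi_i(l,z)$
introduces a denominator dividing $\theta^{d(\eta)}$.\Qed

We can now prove Theorem~\ref{main}. For $N\ge d(\eta)$ the propositions give
$$
\cI\hookrightarrow\cK_N\subseteq\cK\cong\cJ .
$$
This is part~(a). Under the gap condition the composite is onto by
Proposition~\ref{ext}, and part~(b) follows.

Under the hypotheses of~(c), all the weights $w_1^{-1}\la_1+N\chi_{w_1}+\xi$ are dominant for
$L$. Weyl's character formula then gives
$$
V_L(w_1^{-1}\la_1+N\chi_{w_1})\ot S_\eta\cong\bigoplus_\xi V_L(w_1^{-1}\la_1+\xi+N\chi_{w_1}),
$$
and hence
$$
M_N(\la)=\sum_\xi M_N(\la_1+w_1\xi,\la_2,\dots,\la_s).
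$$
Each tuple on the right has slack zero. By~(b), its term equals
$m(\la_1+w_1\xi,\la_2,\dots,\la_s)$ for every $N\ge0$. So $M_N(\la)$ does not depend on $N$, and
another application of~(b) finishes the proof.\Qed

For the smallest faces the gap condition is the best possible.

\begin{cor}
Let $P=B$, and let $\wp(\eta)$ be the coefficient of $e^\eta$ in
$\prod_{\be>0}(1-e^\be)^{-(s-2)}$. Then $m(\la)\le\wp(\eta)$, with equality if and only if the gap
condition holds.
\end{cor}

\Proof Here $L=T$ and $Y$ is a point. So $\cK$ is the space of polynomials of weight $\eta$ in
the root coordinates $z^k_\be$ of $\fu^{\oplus(s-2)}$, and its dimension is $\wp(\eta)$. Only the
necessity of~(\ref{gap}) remains to be shown.

Suppose that $\eta-(g+1)\be\in Q$, where $\be$ is a corner of $w_i$ and $g=g_i(\be)$. The root
$\be$ occurs in exactly one $\fu_{w_j}$, and $j\ne i$. Consider the curve in $O$ through the base
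point which moves the $i$th factor by $x_\be(t)$. It is not tangent to the $U$-orbit. Indeed, since
$s\ge3$, the diagonal action of $x_\be(t)$ moves at least one further factor to first order. By
Proposition~\ref{slice} and $T$-equivariance, some $z_\be^k$ is therefore nonconstant on the curve.

Multiply $(z_\be^k)^{g+1}$ by a monomial of weight $\eta-(g+1)\be$. The resulting element of
$\cK$ has $\deg_t\varphi_{i,\be}>g$. By Proposition~\ref{ext} it does not come from $\cI$.\Qed

\section{Product formulas and asymptotics for Littlewood-Richardson coefficients}\label{app}

Take $G=GL(n)$ and $s=3$. We return to the notation of the introduction, and write
$\la^*=(-\la_n,\dots,-\la_1)$, so that $c_{\la\mu}^\nu=m(\la^*,\mu^*,\nu)$.

\begin{thm}\label{gl}
Let $c_{\tau(I)\tau(J)}^{\tau(K)}=1$, and suppose that the slack $\sigma$ in~{\rm(\ref{slack})} is
nonnegative. Then inequality~{\rm(\ref{intro})} holds. It is an equality if, for $1\le i<n$,
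\begin{eqnarray*}
\la_i-\la_{i+1}\ge\sigma&&\mbox{whenever $i\in I$ and $i+1\notin I$,}\\
\mu_i-\mu_{i+1}\ge\sigma&&\mbox{whenever $i\in J$ and $i+1\notin J$,}\\
\nu_i-\nu_{i+1}\ge\sigma&&\mbox{whenever $i\notin K$ and $i+1\in K$.}
\end{eqnarray*}
If in addition all differences $\la_i-\la_{i+1}$ are at least $2\sigma$, equality remains true when
$\la',\la'',\dots,\nu''$ are formed without transferring any boxes.
\end{thm}

\Proof Let $L=GL(r)\times GL(n-r)$. Let $w_1,w_2,w_3\in W^P$ send $\{1,\dots,r\}$ to
$n+1-I$, $n+1-J$ and $K$, respectively. They form a Belkale-Kumar triple. For
$(\la^*,\mu^*,\nu)$ we have $\eta=\sigma\bar\be$, where $\be$ is any root of $\fu$. So $d(\eta)=\sigma$,
and~(\ref{gap}) says that each gap is at least $\sigma$. A corner lowers one element of the
corresponding subset by one, which gives the three displayed conditions.

The Cauchy identity gives
$$
S_\eta=\Sym^\sigma\bigl(\C^r\ot(\C^{n-r})^*\bigr)=\bigoplus_{|\kappa|=\sigma}V(\kappa)\ot V(\kappa)^* .
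$$
Also $\chi_w=\sum(e_a-e_b)$, summed over $a\le r<b$ with $w(a)<w(b)$. It follows that
$$
w_1^{-1}\la^*+\sigma\chi_{w_1}=\bigl((\la')^*,(\la'')^*\bigr),\qquad
w_3^{-1}\nu+\sigma(\chi_{w_3}-\chi)=(\nu',\nu''),
$$
and similarly for $\mu$. Hence $M_\sigma$ is the right side of~(\ref{intro}), and parts~(a)
and~(b) of Theorem~\ref{main} apply. A weight of $S_\eta$ is a sum of $\sigma$ roots, so it changes
a difference of adjacent rows by at most $2\sigma$. The last claim therefore follows from
part~(c).\Qed

Next we consider sequences of triples. Let $\cC_n$ be the real cone generated by the triples
$x$ of dominant weights of $GL(n)$ with $m(x)>0$. We use two known results.

The first is the hive model~\cite{kt}. The cone $\cC_n$ is rational and polyhedral, and spans
the space of triples whose entries sum to zero. To each $x\in\cC_n$ is attached a nonempty
polytope $H(x)$ in a space of dimension $\binom{n-1}2$, and
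$$
H(x)+H(x')\subseteq H(x+x'),\qquad H(tx)=tH(x)\quad(t>0).
$$
Some $H(x)$ has full dimension. For integral $x\in\cC_n$, the number $m(x)$ is positive and counts
the lattice points of $H(x)$. We write $\vol(x)$ for the volume of $H(x)$, which is $1$ if
$n\le2$.

The second is Ressayre's theorem~\cite{re}. If a face of $\cC_n$ contains a triple of strictly
dominant weights, then it is the set of points of slack zero for some Belkale-Kumar triple,
and it spans the space of all triples of slack zero. We allow $P=G$.

Let $L=GL(n_1)\times\cdots\times GL(n_q)$. If $y=(y_1,y_2,y_3)$ has slack zero, the weights
$w_i^{-1}y_i$ split into triples $y^{(1)},\dots,y^{(q)}$ for the factors of $L$. Put
$$
F(\eta)=\dim S_\eta=[t^\eta]\prod_{a<b}(1-t_a/t_b)^{-n_an_b}.
$$
This is the number of nonnegative integer flows with net outflow $\eta$ in the graph having
$n_an_b$ arcs from $a$ to $b$ for each $a<b$.

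\begin{thm}\label{asym}
Let $x_1,x_2,\dots$ be integral points of $\cC_n$ such that all differences of adjacent entries in
the three weights tend to infinity. After passing to a subsequence, there are a
Belkale-Kumar triple and integral points $y_k$ of its face such that $x_k-y_k$ is constant and
$$
m(x_k)\sim F(\eta)\prod_{a=1}^q\vol\bigl(y_k^{(a)}\bigr),
$$
where $\eta$ is the common slack of the $x_k$.
\end{thm}

\Proof Call a sequence $y_k$ {\it deep} in a cone if, for each $\delta$ in the span of the cone,
$y_k+\delta$ lies in the cone for all large $k$. We first show that if an integral sequence is deep
in $\cC_r$, then
\begin{equation}\label{deep}
m(y_k+\delta)\sim\vol(y_k)
\end{equation}
for each integral $\delta$ in the span. This is clear for $r\le2$. For $r\ge3$, choose $x_0$ with
$H(x_0)$ of full dimension. For every $t>0$ the polytope $H(y_k+\delta)$ eventually contains a
translate of $tH(x_0)$. Its inradius therefore tends to infinity, and so the number of its
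lattice points is asymptotic to its volume. For every $\varepsilon\in(0,1)$ we eventually have
$\varepsilon y_k\pm\delta\in\cC_r$, whence
$$
\vol((1-\varepsilon)y_k)\le\vol(y_k+\delta)\le\vol((1+\varepsilon)y_k).
$$
This proves~(\ref{deep}).

Define $\cC_n$ in its span by finitely many integral linear inequalities $\ell_j\ge0$. Pass to a
subsequence on which each $\ell_j(x_k)$ either is constant or tends to infinity. Let $E$ be the
common kernel of the forms of the first kind, and let $y_k$ be the difference between $x_k$ and
the first term of this subsequence. Then $y_k\in E$, and the other forms tend to infinity on
$y_k$. So the face $\cC_n\cap E$ spans $E$, and $y_k$ is deep in it. After discarding finitely many
terms, the $y_k$ lie on this face and are strictly dominant.

By Ressayre's theorem, $E$ is the space of triples of slack zero for a Belkale-Kumar triple.
Theorem~\ref{main} with $\eta=0$ gives $m(y)=\prod_am(y^{(a)})$ for integral $y$ in the face. It
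follows that $y\mapsto y^{(a)}$ maps the face into $\cC_{n_a}$. As it also maps $E$ onto the span of
$\cC_{n_a}$, the sequence $y_k^{(a)}$ is deep in $\cC_{n_a}$.

The slack of $x_k$ is constant and its gaps grow. So Theorem~\ref{main}(c) applies for large $k$,
and expresses $m(x_k)$ as a sum of $F(\eta)$ terms
$$
m(y_k+\delta_\xi)=\prod_am\bigl(y_k^{(a)}+\delta_\xi^{(a)}\bigr),
$$
with $\delta_\xi\in E$ independent of $k$. Now use~(\ref{deep}).\Qed

When the multiplicities stay bounded the formula becomes exact, and it determines all the
dilations at once.

\begin{cor}
Given $n$ and $C$, there is a number $g$ with the following property. If $0<m(x)\le C$ and all
differences of adjacent entries of $x$ are at least $g$, then there is a Belkale-Kumar triple
with all $n_a\le2$ for which the slack $\eta$ of $x$ satisfies
$$
m(Nx)=F(N\eta)\qquad\mbox{for all }N\ge1 .
$$
\end{cor}

\Proof Otherwise, apply Theorem~\ref{asym} to a sequence of counterexamples with $g\to\infty$. If
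some $n_a\ge3$, the corresponding volume would tend to infinity. So all $n_a\le2$, and $m=1$ at
every integral point of the face.

The weights of $S_{N\eta}$ lie in $N\Pi$, where $\Pi$ is the polytope of nonnegative real
combinations of $R(\fu)$ that restrict to $\eta$. Also $d(N\eta)\le N\langle\eta,\zeta\rangle$. Hence for
large $k$, simultaneously for all $N$, Theorem~\ref{main}(c) applies to $Nx_k$ and all the
triples in its sum lie on the face. That sum equals $F(N\eta)$, a contradiction.\Qed

\noindent{\bf Remarks.} 1. When the gap condition fails, Proposition~\ref{ext} still describes the
invariants exactly, but the only closed formula we obtain is an upper bound. In particular,
these results do not settle whether every Littlewood-Richardson coefficient can be approximated
in polynomial time, a question raised in~\cite{na}.

2. Only the coefficients of top degree in~\cite{ms}, those with $|\nu|=|\la|+|\mu|$, are treated here.
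Nothing is claimed about the lower ones, or about the positivity conjectured by
Stanley~\cite{st} for the analogous coefficients of Jack polynomials.
\medskip

We close with a computation. Let $n=4$, $I=J=\{1,3\}$, $K=\{1,4\}$ and
$$
\la=\mu=(6,4,2,0),\qquad\nu=(11,5,5,3).
$$
Then $\sigma=2$, and the conditions for equality in Theorem~\ref{gl} hold even though $\nu$ has two
equal rows. Transferring boxes gives
$$
\la'=\mu'=\la''=\mu''=(6,0),\qquad\nu'=(11,-1),\qquad\nu''=(7,7).
$$
By the Clebsch-Gordan rule, $\kappa=(2)$ contributes $2\cdot1$ and $\kappa=(1,1)$ contributes
$1\cdot1$. Therefore $c_{\la\mu}^\nu=3$.

\end{document}
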